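\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{innerclaim}{Claim}
\newenvironment{claim}[1]{\renewcommand{\theinnerclaim}{#1}\begin{innerclaim}}{\end{innerclaim}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ph}[1]{\mathsf{#1}}
\newcommand{\ba}{\bar\alpha}

\title{Partially Disentangled Exploration and Exploitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \citet{LSY} study an agent who can learn about one project while investing in another. With two risky Poisson projects, they describe the optimal policy when learning is entirely independent of investment and silence moves beliefs about both projects in the same direction. We remove both restrictions. Any share $\alpha\in[0,1]$ of attention may be tied to the exploited project, and the four arrival rates of news are arbitrary. Absent news, an optimal policy runs through an explicit list of phases. The untied attention is never divided. It switches at most once in bad news settings, twice in mixed settings, and three times in good news settings, and each bound is attained. In good news settings, explicit thresholds on $\alpha$ separate eventual commitment to one project from perpetual splitting of investment.

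\section{Introduction}

Decision-makers learn from what they do, and they also choose what to study. A government collects data on the policy it runs, and can commission an evaluation of another. An investor hears about the assets she holds, and can research those she does not. In each case, part of learning is tied to the current action and part is free.

The classical bandit model ties all learning to action. \citet{LSY}, henceforth LSY, tie only a share $\alpha$ of the agent's attention to the project she exploits. They solve this model for every $\alpha$ when one project is safe. Their main results concern two risky projects, and rest on two restrictions. First, $\alpha=0$, so that exploitation is myopic. Second, the absence of news moves beliefs about both projects in the same direction. They find that exploration is then persistent: before news arrives, the explored project changes at most once. At $\alpha=1$, by contrast, the agent may alternate between projects forever.

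We describe the optimal policy with two risky projects for every $\alpha\in[0,1]$ and all arrival rates. When $0<\alpha<1$, exploitation is not myopic and the Gittins index does not apply. The agent has two interdependent choices: which project to exploit, and where to direct the share $1-\alpha$ of attention that remains free.

In Proposition~\ref{main}, we show that persistence of the free attention is general. Absent news, an optimal policy consists of a bounded number of phases, in an order that depends only on the direction in which each belief drifts. In bad news settings, where silence is encouraging, LSY's conclusion holds for every $\alpha$: free attention switches at most once, toward the high-reward project. In mixed settings, where the two beliefs drift in opposite directions, it switches at most twice. In good news settings, it switches at most three times. Proposition~\ref{sharp} shows that none of these bounds can be lowered. In particular, the single-switch property fails without LSY's sign restriction, even at $\alpha=0$.

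Good news settings are the richest. Proposition~\ref{one} gives a range of $\alpha$, including $0$, over which a single switch suffices. Proposition~\ref{long} describes the long run. With weak entanglement, the agent eventually exploits one project and studies the other. With strong entanglement, she splits her investment forever. When silence erodes confidence in both projects at the same speed, the dividing line is exactly $\alpha=1/2$.

\section{Related Literature}

The bandit problem goes back to \citet{Robbins}, and its index solution to \citet{Gittins}. Conclusive Poisson news is the setting of \citet{KRC} for good news and of \citet{KR} for bad news.

The closest paper is LSY. The model is theirs, and we use their solution with one safe project, which they relate to \citet{CH}. Our Propositions~\ref{main} and~\ref{one} contain the single-switch conclusions of their Propositions~4 and~5 as the case $\alpha=0$. LSY give further detail on that case, such as bounds on the switching time, which we do not repeat. Our Claim~\ref{B1} extends their observation that, with bad news, an agent who explores and exploits the high-reward project keeps doing so.

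Several papers study how attention is divided among Poisson sources before an irreversible decision; see \citet{NP}, \citet{CM}, and \citet{Mayskaya}. \citet{DLS} add a costly source of information to a problem with one risky project. In computer science, \citet{AMS} decouple the observed arm from the played arm and bound worst-case regret.

We use three standard tools: the maximum principle \citep{PBGM}, the comparison of planar paths through line integrals \citep{Miele}, and the representation of a value function as an envelope of functions linear in beliefs \citep{SS}. First-order conditions alone do not exclude repeated cycling in good news settings. The main new step, Claim~\ref{D1}, is a monotonicity property of the value of attention that does exclude it.

\section{The Model}

Time is continuous and the discount rate is $r>0$. There are two projects, $H$ and $L$, of independent quality. Project $j$ is good with probability $p_j\in(0,1)$. It yields a flow $R_j$ if good and nothing if bad, where $R_H>R_L>0$. Payoffs are not observed.

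At each instant, the agent invests a share $k$ of her resources in $H$ and devotes a share $a$ of her attention to $H$. The remainders go to $L$. Per unit of attention, a good project $j$ is revealed at rate $\lambda_j^g\ge0$ and a bad one at rate $\lambda_j^b\geq0$, where $\max\{\lambda_j^g,\lambda_j^b\}>0$. Let $\delta_j=\lambda_j^g-\lambda_j^b$. Silence about $j$ is discouraging if $\delta_j>0$ and encouraging if $\delta_j<0$. LSY assume that $\delta_H$ and $\delta_L$ have the same sign. We do not.

A share $\alpha\in[0,1]$ of attention follows investment, so that
\[
a=\alpha k+(1-\alpha)u,\qquad k,u\in[0,1].
\]
We call $u$ the share of \emph{free attention} given to $H$.\footnote{LSY state the constraint for an agent who exploits one project at a time. We apply it proportionally when investment is divided. This is the limit of rapid alternation, so the value of the problem is the same, and $\alpha=1$ is the classical bandit.} We identify policies that agree at almost all times. To shorten formulas, we write $\ba=1-\alpha$, $\bar k=1-k$, and so on, and
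\[
g=\lambda_H^g,\qquad b=\lambda_H^b,\qquad \gamma=\lambda_L^g,\qquad \beta=\lambda_L^b .
\]

It is convenient to minimize regret, the discounted loss relative to full information. Let $x(t)=\int_0^t a\,ds$ and $y(t)=t-x(t)$ be the attention spent on $H$ and $L$ absent news. Define
\begin{equation}\label{state}
\begin{aligned}
A&=(1-p_H)p_LR_L\;e^{-(r+b)x-(r+\gamma)y},\\
B_1&=p_Hp_L(R_H-R_L)\;e^{-(r+g)x-(r+\gamma)y},\\
B_2&=p_H(1-p_L)R_H\;e^{-(r+g)x-(r+\beta)y}.
\end{aligned}
\end{equation}
Exploiting $H$ is a mistake when only $L$ is good, and its expected discounted cost is $A$. Exploiting $L$ is a mistake when both projects are good or only $H$ is, and its cost is $B=B_1+B_2$. Let
\[
\xi=A/B_1,\qquad \eta=B_2/B_1,\qquad z=A/B=\xi/(1+\eta).
\]
The ratios $\xi$ and $\eta$ are proportional to the posterior odds against $H$ and against $L$. They satisfy $\dot\xi=a\delta_H\xi$ and $\dot\eta=\bar a\delta_L\eta$. Project $H$ has the higher expected reward, or is \emph{favorable}, when $z<1$.

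\section{One Safe Project}

After any news about $H$, or bad news about $L$, the agent can name a best project and incurs no further regret. After good news about $L$, that project is safe. We take the solution of this case from LSY.

\medskip\noindent\textbf{LSY, Proposition 2.} \emph{Suppose $L$ is known to be good, and let $\lambda=\max\{g,b\}$. It is optimal to direct all free attention to $H$, and to exploit $H$ when its posterior exceeds}
\[
\bar p(\alpha)=\frac{(r+\ba\lambda)R_L}{(r+\lambda)R_H-\alpha\lambda R_L}
\]
\emph{and $L$ when its posterior is lower.}
\medskip

In our notation, the agent exploits $H$ when $\xi<\kappa$, where $\kappa=(r+\lambda)/(r+\ba\lambda)$. Let $W(A,B_1)$ be the resulting regret. The problem with two risky projects is then to choose measurable paths $k(\cdot)$ and $u(\cdot)$, to be followed until the first news, that minimize
\begin{equation}\label{cost}
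\int_0^\infty\big[kA+\bar kB+\gamma\bar a\,W(A,B_1)\big]\,dt .
\end{equation}

\section{Two Risky Projects}

A \emph{phase} is an interval of time without news. In a \emph{pure} phase, denoted $\ph{HH}$, $\ph{HL}$, $\ph{LH}$, or $\ph{LL}$, the agent exploits the project named first and gives all free attention to the project named second.

Good news settings also involve two \emph{split} phases. With $m=\min\{A,\kappa B_1\}$, let
\begin{equation}\label{psi}
\begin{aligned}
\psi_H&=(r+\ba b+\alpha\gamma)A-(r+g)B-\alpha\gamma m,\\
\psi_L&=(r+\gamma)A-(r+\alpha g+\ba\gamma)B_1-(r+\alpha g+\ba\beta)B_2-\alpha\gamma m .
\end{aligned}
\end{equation}
In phase $\ph{SH}$, all free attention goes to $H$ and investment is divided so as to keep $\psi_H=0$. Phase $\ph{SL}$ is defined in the same way, with free attention on $L$ and $\psi_L=0$. On either side of $\xi=\kappa$ we have $\psi_j/B_1=c_1\xi-c_2-c_3\eta$, with positive constants that can be read from \eqref{psi}. The split is therefore given by
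\begin{equation}\label{split}
a\,\delta_Hc_1\xi=\bar a\,\delta_Lc_3\eta .
\end{equation}

We call parameters \emph{regular} if $0<\alpha<1$, all four rates are positive, and $\delta_H\delta_L\ne0$.

\begin{proposition}[Optimal Policy]\label{main}
For every $\alpha\in[0,1]$, all arrival rates, and all priors, there is an optimal policy that, absent news, passes through the phases below in the order listed, possibly skipping some. The last column bounds the number of times free attention switches.
\begin{center}\upshape
\begin{tabular}{llc}
\hline
Setting & Phases & Switches\\
\hline
(i) $\delta_H\le0$, $\delta_L\le0$ & $\ph{HL},\ \ph{LL},\ \ph{LH},\ \ph{HH}$ & 1\\
(ii) $\delta_H\le0$, $\delta_L>0$ & $\ph{LH},\ \ph{LL},\ (\ph{LH}\text{ or }\ph{HL}),\ \ph{HH}$ & 2\\
(iii) $\delta_H>0$, $\delta_L\le0$ & $\ph{HH},\ \ph{HL},\ (\ph{LL}\text{ or }\ph{HH}),\ \ph{LH}$ & 2\\
(iv) $\delta_H>0$, $\delta_L>0$ & $\ph{HH},\ph{HL},\ph{HH},\ph{LH},\ph{SH},\ph{LH},\ph{LL},\ph{SL},\ph{HL},\ph{SL},\ph{HL}$ & 3\\
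\hline
\end{tabular}
\end{center}
If $0<\alpha<1$ and $\delta_H\delta_L\neq0$, then in (i)--(iii) the last listed phase is reached in finite time. If parameters are regular, every optimal policy has the stated form, for all priors in (i)--(iii) and for almost all priors in (iv).
\end{proposition}

The proposition reduces the agent's problem to a choice of switching times, of which there are at most three outside good news settings.

\begin{proposition}[The Bounds Are Attained]\label{sharp}
In each setting, there are parameters at which no optimal policy switches free attention fewer times than the bound in Proposition~\ref{main}. Such parameters exist for every $\alpha\in(0,1)$ in (i) and (ii), for every $\alpha\in[0,1)$ in (iii), and for all $\alpha<1$ close enough to $1$ in (iv).
\end{proposition}

\subsection{Bad News Settings}

In setting (i), free attention goes first to $L$ and then permanently to $H$. Investment moves from $H$ to $L$ and back, at most once each way. This is the pattern that LSY find at $\alpha=0$. Entanglement changes the switching times, but it does not add phases.

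Intuitively, silence strengthens the case for a project that is being both exploited and studied. For $H$, this process never ends. For $L$, the chance of bad news eventually becomes negligible, and the remaining question is whether $H$ is better still.

\subsection{Mixed News Settings}

In settings (ii) and (iii), the favorable project changes at most once, because silence about either project moves $z$ in the same direction. Free attention can nevertheless leave $H$ and return.

To see why, suppose $H$ tends to produce breakthroughs and $L$ tends to produce failures. An agent who is very confident in $H$ studies $H$, since even good news about $L$ would not change her investment. As her confidence fades, it becomes important to know whether her fallback is sound, so she studies $L$. Once $L$ has survived enough scrutiny, she goes back to looking for a breakthrough on $H$.

\subsection{Good News Settings}

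In setting (iv), studying a project in silence makes it less attractive. Tied attention therefore works against whichever project is exploited, which gives rise to split phases. The proof shows that $z$ is single-peaked over time: $L$ may first gain on $H$ and later lose ground, but not the reverse. Split phases occur only after the peak.

Additional switches of free attention require enough entanglement.

\begin{proposition}[A Single Switch in Good News Settings]\label{one}
Suppose $\delta_H,\delta_L>0$ and $\alpha\,\delta_H\lambda_L^g\le(1-\alpha)\,\delta_L\lambda_H^b$. Then the policy in Proposition~\ref{main} can be chosen so that free attention switches at most once, from $H$ to $L$.
\end{proposition}

We now turn to the long run. For $j=H,L$, let $\alpha_j=\delta_j/(\delta_H+\delta_L)$.

\begin{proposition}[The Long Run in Good News Settings]\label{long}
Suppose $\delta_H,\delta_L>0$ and $0<\alpha<1$. Take an optimal policy as in Proposition~\ref{main}, and let $j$ be the project that receives free attention in its last phase.
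\begin{itemize}
\item If $\alpha<\alpha_j$, the last phase exploits only the other project. If $\alpha>\alpha_j$, the last phase is split. In all cases, the share invested in the other project converges to $\min\{1,\alpha_j/\alpha\}$.
\item If $\lambda_L^g\le\lambda_H^b$, then $j=H$. If $\lambda_L^b>\lambda_H^g$, then $j=L$.
\item If $\alpha>\max\{\alpha_H,\alpha_L\}$, no optimal policy eventually exploits a single project absent news.
\end{itemize}
\end{proposition}

The threshold compares two speeds. Suppose the agent exploits $L$ and studies $H$. The log-odds of $H$ fall at rate $(1-\alpha)\delta_H$, and those of $L$ fall at rate $\alpha\delta_L$. The arrangement can last only if the first rate is at least the second, that is, if $\alpha\le\alpha_H$.

\begin{example}[Good News: Equal Speeds]
Let $\delta_H=\delta_L>0$, with any priors and rewards. If $\alpha<1/2$, the agent eventually exploits one project and studies the other, as in LSY. If $\alpha>1/2$, she invests in both forever, with shares tending to $1/(2\alpha)$ and $1-1/(2\alpha)$. As $\alpha\to1$, these approach the even split of the classical bandit.
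\end{example}

\section{Concluding Remarks}

With two projects, free attention is persistent whatever the degree of entanglement and whatever the news technology. The perpetual alternation of the classical bandit survives only in investment, only in good news settings, and only when enough attention is tied.

Our description has limits. We do not give the switching times in closed form, and we do not claim that all eleven phases in setting (iv) are needed. Outside the cases listed in Proposition~\ref{long}, finding the project $j$ requires optimizing over the switching times.

Finally, the restriction to two projects cannot be dropped.

\begin{example}[Three Projects]
Let $\alpha=0$, and take three identical projects with prior $p$ and only good news, at rate $\lambda$. Suppose that, absent news, project $i$ has received attention $s_i$ by time $t$ and project $j$ is exploited. The probability that the agent is then exploiting a bad project is $(1-p)\prod_{i\ne j}(1-p+pe^{-\lambda s_i})$. Each factor is decreasing and strictly log-convex. The probability is therefore minimized exactly when $s_j=0$ and the other two projects have received $t/2$ each. This is feasible at all $t$ simultaneously, so every optimal policy divides free attention forever absent news.
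\end{example}

\section{Appendix}

\subsection{Preliminaries}

\paragraph{Existence and continuity.} The set of controls $(k,u)$ is weak-$*$ compact, and weak-$*$ convergence implies pointwise convergence of $x$ and $y$. The regret in the safe problem is thus jointly continuous in the control and the parameters, so $W$ is continuous in the parameters. The same argument then applies to \eqref{cost}. Hence optimal policies exist, and limits of optimal policies along convergent parameters are optimal.

Let $v=(A,B_1,B_2)$, and let $V(v)$ be the minimal regret starting from $v$. Both $W$ and $V$ are infima of linear functions, so they are concave and homogeneous of degree one. Also $V(A,B_1,0)=W(A,B_1)$. Let $w=1/(r+\ba g)$. Four simple policies give
\begin{equation}\label{bounds}
V\le\frac{A}{r+b},\qquad V\le wB,\qquad V\le W+\frac{B_2}{r},\qquad V\le U:=\frac{B_1+\gamma W}{r+\gamma}+\frac{B_2}{r+\beta}.
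\end{equation}
These policies are $\ph{HH}$ until news; $\ph{LH}$ until news about $H$; acting as if $L$ were safe; and $\ph{LL}$ until news.

\paragraph{The safe problem.} Until the end of this subsection, assume $\delta_H>0$, or $\delta_H<0$ and $\alpha<1$. Evaluating LSY's cutoff policy gives the following. If $\delta_H>0$, then $W=wB_1$ for $\xi\ge\kappa$, and for $\xi\le\kappa$,
\[
W=\frac{1-e^{-(r+b)\tau}}{r+b}A+we^{-(r+g)\tau}B_1,\qquad \xi e^{\delta_H\tau}=\kappa .
\]
If $\delta_H<0$, then $W=A/(r+b)$ for $\xi\le\kappa$, and for $\xi\ge\kappa$,
\[
W=\frac{e^{-(r+\ba b)\tau}}{r+b}A+w(1-e^{-\tau/w})B_1,\qquad \xi e^{\ba\delta_H\tau}=\kappa .
\]
Both expressions are stationary in $\tau$. So $W$ is continuously differentiable, and its partial derivatives $W_0,W_1$ are the displayed coefficients of $A$ and $B_1$. When $\alpha<1$, the formulas also give $W<B_1/r$.

Let $m=(r+b)AW_0+(r+g)B_1W_1$ and $\mu=m/B_1$. If $\delta_H>0$, then $\mu=\min\{\xi,\kappa\}$, as in the text. If $\delta_H<0$, then $\mu=\xi$ for $\xi\le\kappa$, and
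\[
\mu=\kappa e^{-\tau/w}+(r+g)w(1-e^{-\tau/w})\quad\text{for }\xi\ge\kappa,
\]
which is nonincreasing in $\xi$. In both cases, $\mu\ge1$ when $\xi\ge1$. We define $\psi_H,\psi_L$ by \eqref{psi} with this $m$. Each $\psi_j/B_1$ is strictly increasing in $\xi$ and strictly decreasing in $\eta$. Also let
\[
\phi_H=(\gamma-b)A-\gamma m,\qquad \phi_L=(\gamma-g)B_1+(\beta-g)B_2-\gamma m .
\]
For later use, when $\xi\le\kappa$ and $\theta:=B_1/B$,
\begin{equation}\label{low}
\phi_H=-bA,\qquad \psi_L/B=(r+\ba\gamma)(z-1)-\alpha g+\ba\delta_L(1-\theta).
\end{equation}

\paragraph{First-order conditions.} Fix an optimal policy. Define $\pi(t)=(\pi_0,\pi_1,\pi_2)\geq0$ by
\[
A\pi_0=\int_t^\infty A(k+\gamma\bar aW_0)\,ds,\quad
B_1\pi_1=\int_t^\infty B_1(\bar k+\gamma\bar aW_1)\,ds,\quad
B_2\pi_2=\int_t^\infty B_2\bar k\,ds .
\]
Tails of optimal policies are optimal, so $\pi(t)\cdot v(t)=V(v(t))$. Using the same tail from another state $v'$ gives $V(v')\le\pi(t)\cdot v'$. Thus $\pi(t)$ is a supergradient of $V$ at $v(t)$, and $A\pi_0+B_1\pi_1\ge W$. Set
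\begin{align*}
P&=(r+b)A\pi_0+(r+g)(B_1\pi_1+B_2\pi_2),\\
Q&=(r+\gamma)(A\pi_0+B_1\pi_1)+(r+\beta)B_2\pi_2-\gamma W,\\
\Phi&=P-Q,\qquad \Psi=B-A+\alpha\Phi .
\end{align*}
Here $\Phi$ is the marginal gain from moving attention to $H$, and $\Psi$ is the marginal gain from moving investment to $H$. Both are Lipschitz and tend to $0$.

\begin{claim}{A.1}\label{A1}
At almost all times, $k=1$ if $\Psi>0$ and $k=0$ if $\Psi<0$. If $\alpha<1$, also $u=1$ if $\Phi>0$ and $u=0$ if $\Phi<0$. Moreover,
\begin{gather}
\dot\Phi=k\phi_H+\bar k\phi_L,\qquad \dot\Psi=u\psi_H+\bar u\psi_L,\label{ode}\\
A-P=\Psi^-+\ba\Phi^-,\qquad B-Q=\Psi^++\ba\Phi^+ ,\label{ham}
\end{gather}
where superscripts denote positive and negative parts.
\end{claim}

\begin{proof}
Move $(k,u)$ toward another control, in the direction $(\Delta k,\Delta u)$. Moving a unit of attention to $H$ at time $t$ changes the later values of $\log A,\log B_1,\log B_2$ by $\gamma-b$, $\gamma-g$, $\beta-g$. It also lowers the current cost by $\gamma W$. The derivative of \eqref{cost} is therefore $-\int(\Psi\Delta k+\ba\Phi\Delta u)\,dt$, which gives the sign conditions.

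Equation \eqref{ode} follows by differentiation, using $\dot W=-am-\bar a(r+\gamma)W$.

By the sign conditions, $\Psi^-+\ba\Phi^-$ has derivative $-\bar k\dot\Psi-\ba\bar u\dot\Phi=\bar k(\dot A-\dot B)-\bar a\dot\Phi$ almost everywhere. Since $\dot P=-(r+b)kA-(r+g)\bar kB-\gamma\bar am$, substitution shows that this equals $\dot A-\dot P$. Both sides of the first identity in \eqref{ham} vanish at infinity, so they agree. The second follows because $(B-Q)-(A-P)=\Psi+\ba\Phi$.
\end{proof}

For $0<\alpha<1$, we use the following consequences of $\Psi=B-A+\alpha\Phi$ without comment. Phase $\ph{HL}$ requires $z\le1$, and $\ph{LH}$ requires $z\ge1$. If $z\le1$, then $\Psi<0$ forces $\ph{LL}$ and $\Phi>0$ forces $\ph{HH}$. If $z\ge1$, then $\Phi<0$ forces $\ph{LL}$ and $\Psi>0$ forces $\ph{HH}$. Near a zero of $\Phi$ with $z\neq1$, the agent exploits the favorable project. Near a zero of $\Psi$ with $z\neq1$, free attention is on the other project.

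\begin{claim}{A.2}\label{A2}
Let parameters be regular.
\begin{enumerate}
\item[(a)] If $\delta_H>0$, then $z\ge1$ and $\Psi>0$ imply $\psi_H<0$.
\item[(b)] If $\delta_L>0$, then $z\le1$ and $\Psi<0$ imply $\psi_L>0$.
\item[(c)] If $\delta_L<0$, then $z\ge1$ and $\Phi<0$ imply $\phi_L>0$.
\end{enumerate}
Hence, on any interval where the condition on $z$ holds, the set $\{\Psi>0\}$, $\{\Psi<0\}$, or $\{\Phi<0\}$, respectively, is an initial segment.
\begin{enumerate}
\item[(d)] If $\delta_L<0$, then $\Phi$ crosses zero strictly upward at any zero with $z>1$, provided $\delta_H>0$ or $\xi>\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose $\psi_H\ge0$. The phase is $\ph{HH}$, which raises $\xi$ and $z$ and leaves $\eta$ fixed. So $\psi_H$ stays nonnegative, $\Psi$ does not fall, and the phase never ends. This contradicts $\Psi\to0$. Part (b) is symmetric.

(c) Write $\phi_L/B_1=[\gamma(1-\mu)-g]+(\beta-g)\eta$, where the bracket is negative. Phase $\ph{LL}$ leaves $\mu$ fixed, lowers $\eta$, and raises $z$. So it preserves $\phi_L\le0$, and the same contradiction arises.

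In each of (a)--(c), the function moves strictly toward zero whenever it has the stated sign. It therefore cannot acquire that sign during the interval.

(d) Near such a zero, $k=0$, $\eta$ strictly falls, and $\mu\geq1$ weakly rises. If $\phi_L\le0$ at the zero, then $\phi_L<0$ and $\Phi<0$ just afterward, contrary to (c).
\end{proof}

\begin{claim}{A.3}\label{A3}
Let parameters be regular.
\begin{enumerate}
\item[(a)] If $\beta>\gamma$, then on any interval where $u=0$, the phases are $\ph{HL},\ph{LL},\ph{HL}$.
\item[(b)] If $\gamma>\beta>g$, then on any interval where $k=0$, the phases are $\ph{LH},\ph{LL},\ph{LH}$.
\item[(c)] If $\beta>\gamma$, then $\pi_2\ge1/(r+\beta)$ whenever $\Phi\le0$ and $\Psi\le0$.
\end{enumerate}
As always, phases may be skipped.
\end{claim}

\begin{proof}
For (a) and (b), it suffices to consider bounded intervals. The control mixes $\ph{LL}$ with one other pure phase $\ph X$, whose shares we denote $k_X,a_X$. Let $s$ and $\ell$ be the cumulative time spent in $\ph X$ and in $\ph{LL}$. The policy traces a monotone curve from $(0,0)$ to some $(s_1,\ell_1)$. Any other such curve is feasible and ends at the same state.

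Let $c_X$ be the flow cost of $\ph X$. The flow cost of $\ph{LL}$ is $-U_\ell$. Up to a constant, the cost of a curve is thus $\int_0^{s_1}(c_X+U_s)\,ds$. Put $q(s)=e^{-(r+\gamma)\ell(s)}$. All terms involving $A$, $B_1$, or $W$ are linear in $q$. The remaining term is
\[
\Big[\bar k_X-\frac{r+a_Xg+\bar a_X\beta}{r+\beta}\Big]B_2,\qquad\text{where } B_2\propto q^{(r+\beta)/(r+\gamma)} .
\]
In (a), the bracket is negative and the exponent exceeds $1$. In (b), the bracket is $\ba(\beta-g)/(r+\beta)>0$ and the exponent is below $1$. In both cases, the cost is strictly concave in $q$.

The feasible $q$ are the nonincreasing functions with values in $[q_1,1]$, where $q_1=e^{-(r+\gamma)\ell_1}$. Both $q\pm(q-q_1)(1-q)$ are feasible, so a minimizer takes only the values $1$ and $q_1$ almost everywhere. All $\ph{LL}$ time is therefore spent in one block.

(c) By \eqref{ham}, $B=Q=(r+\gamma)V+(\beta-\gamma)B_2\pi_2-\gamma W$. Substituting $V\le U$ and dividing by $(\beta-\gamma)B_2$ gives the bound.
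\end{proof}

\begin{claim}{A.4}\label{A4}
Let $0<\alpha<1$ and $\delta_H\delta_L\neq0$. If $k=1$ from some time on, $z$ is bounded. If $k=0$ from some time on, $1/z$ is bounded. The only pure phases that can last forever are $\ph{HH}$ if $\delta_H<0$; $\ph{LH}$ if $\delta_H>0>\delta_L$; and $\ph{LH}$ or $\ph{HL}$ if $\delta_H,\delta_L>0$.
\end{claim}

\begin{proof}
Keeping $k=1$ forever costs at least a constant times $A$, while $V\le B/r$. So $z$ is bounded. The case $k=0$ is symmetric.

This excludes $\ph{HH}$ when $\delta_H>0$, $\ph{HL}$ when $\delta_H>0>\delta_L$, $\ph{LH}$ when $\delta_H<0$, and $\ph{LL}$ when $\delta_L>0$. If $\delta_H<0$ and $\ph{HL}$ lasts forever, then eventually $\xi\le\kappa$. By \eqref{low}, $\Phi$ then strictly decreases to $0$, so it is positive, a contradiction. If $\delta_L<0$ and $\ph{LL}$ lasts forever, then $U=V\le W+B_2/r$ while $\xi$ is fixed and $\eta\to0$. This gives $B_1\le rW$, which is false.
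\end{proof}

The next two subsections assume regular parameters.

\subsection{Bad News and Mixed News Settings}

Suppose first that $\delta_H<0$. Let $T\le\infty$ be the first time at which $\Phi\ge0$ and $\Psi\ge0$.

\begin{claim}{B.1}\label{B1}
The phase is $\ph{HH}$ from $T$ on, and $\xi>\kappa$ before $T$.
\end{claim}

\begin{proof}
Suppose $\xi(t)\le\kappa$. Then $W+B_2\pi_2\le V\le A/(r+b)=W$. So $\pi_2=0$, and $k=1$ from $t$ on. By \eqref{low}, $\Phi$ strictly decreases to $0$. The phase is thus $\ph{HH}$ from $t$ on, and $t\ge T$.

At $T$, \eqref{ham} gives $A=P=(r+b)V+\delta_H(B_1\pi_1+B_2\pi_2)$. Since $V\le A/(r+b)$, we get $\pi_1=\pi_2=0$. Hence $k=1$ afterward. Also $a=1$ as long as $\xi>\kappa$, because $W_1>0$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}(i), regular case]
At a zero of $\Phi$ before $T$, we have $\Psi<0$ and so $z>1$. By Claim~\ref{A2}(d), $\Phi$ crosses upward there. So for some $t_1\le T$, $\Phi<0$ on $(0,t_1)$ and $\Phi>0$ on $(t_1,T)$. On the second interval, $\Psi<0$ and the phase is $\ph{LH}$. On the first, Claim~\ref{A3}(a) gives $\ph{HL},\ph{LL},\ph{HL}$.

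Suppose $\ph{LL}$ is followed by $\ph{HL}$. If $t_1<\infty$, then $\Psi(t_1)\ge0$ and $\Phi(t_1)\ge0$, so $t_1=T$. Whether or not $t_1$ is finite, $L$ is never exploited after the $\ph{LL}$ phase. Then $\pi_2=0$ at the end of that phase, contrary to Claim~\ref{A3}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}(ii), regular case]
Here $\psi_L/B_1$ strictly decreases along any path. At a zero of $\Psi$ before $T$, we have $\Phi<0$ and $z<1$, so $\dot\Psi=\psi_L$ nearby. If $\psi_L\le0$ at the zero, Claim~\ref{A2}(b) is violated just afterward. So $\Psi$ crosses upward. Hence, for some $t_1\le T$, $\Psi<0$ on $(0,t_1)$ and $\Psi>0$ on $(t_1,T)$. On the second interval, the phase is $\ph{HL}$.

On the first interval, $k=0$. If $\beta\le g$, then $\phi_L<0$ and the phases are $\ph{LH},\ph{LL}$. If $\beta>g$, Claim~\ref{A3}(b) gives $\ph{LH},\ph{LL},\ph{LH}$. Finally, $\ph{LH}$ cannot be followed directly by $\ph{HL}$, since both $\Phi$ and $\Psi$ would be nonnegative at the junction.
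\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}(iii), regular case]
Now $\delta_H>0>\delta_L$. Both $z$ and $\psi_j/B_1$ strictly increase along any path. Also, $\phi_H$ has the sign of $\xi-\hat\xi$, where $\hat\xi=\gamma\kappa/(\gamma-b)$ if $\gamma>b$ and $\hat\xi=\infty$ otherwise.

\emph{Step 1: while $z<1$.} Near a zero of $\Phi$, we have $\dot\Phi=\phi_H$ and $\xi$ strictly increases. The zero is a downward crossing, a strict minimum, or an upward crossing, according as $\phi_H$ is negative, zero, or positive. After a zero of either of the last two kinds, there is no further zero. So $\Phi$ has at most two zeros, and $\{\Phi<0\}$ is an interval. The same argument applies to $\Psi$, with $\psi_L$ in place of $\phi_H$. Since $\Psi<0$ implies $\Phi<0$, the phases are $\ph{HH},\ph{HL},\ph{LL},\ph{HL},\ph{HH}$.

\emph{Step 2: once $z\ge1$.} By Claim~\ref{A2}, $\{\Psi>0\}$ and $\{\Phi<0\}$ are initial segments. If either is nonempty, it prolongs the phase in force at the end of Step~1, if there was one. Afterward, $\Psi\le0\le\Phi$. By Claim~\ref{A2}(d), $\Phi>0$ almost everywhere there. On $\{\Psi=0\}$ we then need $\psi_H=0$ almost everywhere, which holds at one instant at most. So the remaining phase is $\ph{LH}$, and Claim~\ref{A4} shows that it is reached.

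\emph{Step 3: $\ph{LL}$ cannot end while $z\le1$.} This will give the stated list. Suppose $\ph{LL}$ ends at $t_1$ with $z(t_1)\le1$. It is followed by $\ph{HL}$ for a time $\tau\ge0$, possibly by $\ph{HH}$, and then by $\ph{LH}$ from some $t_2$ on. At $t_1$, we have $\Psi=0$ and $\psi_L\ge0$, so $\xi>\kappa$ by \eqref{low}.

Put $\sigma=\beta-g$, $\epsilon=\beta-\gamma>0$, and $w_2=1/(r+g+\alpha\sigma)$. Using $\xi\le1+\eta$ and $\kappa=1+\alpha gw$ in $\psi_L(t_1)\ge0$ gives
\begin{equation}\label{s3a}
(\alpha\sigma-\epsilon)\,\eta(t_1)\ge\alpha gw\,(1/w_2-\alpha\epsilon)>0 .
\end{equation}
In particular, $\sigma>0$. In a final $\ph{LH}$ phase with $\xi\ge\kappa$, we have $\pi=(0,w,w_2)$, so
\begin{equation}\label{s3b}
\Phi=B_1\,(gw-\sigma w_2\eta).
\end{equation}
Claim~\ref{A3}(c) gives $1/(r+\beta)\le\pi_2(t_1)\le e^{-\ba\sigma\tau}w_2$. As $(r+\beta)w_2=1+\ba\sigma w_2$, this implies $\tau\le w_2$. Since $\Phi(t_2)\ge0$, \eqref{s3b} yields $gw/w_2\ge\sigma\eta(t_1)e^{-\ba\epsilon w_2}$. Substituting into \eqref{s3a},
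\[
1-\frac{\epsilon}{\alpha\sigma}\ \ge\ e^{-\ba\epsilon w_2}(1-\alpha\epsilon w_2)\ \ge\ 1-\epsilon w_2 .
\]
Hence $\alpha\sigma w_2\ge1$, which contradicts the definition of $w_2$.
\end{proof}

\subsection{Good News Settings}

Let $\delta_H,\delta_L>0$. Then $\xi$ and $\eta$ are nondecreasing over time, and $\theta=1/(1+\eta)$ is nonincreasing. Moreover,
\begin{equation}\label{zdot}
\dot z/z=a\delta_H-\bar a\delta_L(1-\theta).
\end{equation}
So $\dot z$ has the sign of $a-a_0$, where $a_0=\delta_L(1-\theta)/(\delta_H+\delta_L(1-\theta))\in(0,1)$ is nondecreasing over time. When $\xi\le\kappa$, direct substitution shows that $\psi_H<0$, and that $\phi_L<0$ if also $z\ge1$.

Let $\mathcal D$ be the set of states at which $V$ is differentiable. By concavity, $\mathcal D$ has full measure and the gradient is continuous on it. On $\mathcal D$, we have $\pi=\nabla V$, so $\Phi$ and $\Psi$ are functions of the state.

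An optimal path that starts in $\mathcal D$ stays in $\mathcal D$. To see this, take any supergradient at $v(t)$. Combining it with the policy on $[0,t]$, and with the tangent planes of $W$ along the path, gives a supergradient at $v(0)$. This map is injective, so the supergradient at $v(t)$ is unique. \emph{For the rest of this subsection, assume $v(0)\in\mathcal D$.}

\begin{claim}{C.1}\label{D1}
On $\mathcal D\cap\{\xi>\kappa\}$, the ratios $\Phi/B$ and $\Psi/B$ are nondecreasing in $\theta$ for fixed $z$.
\end{claim}

\begin{proof}
Letting $(x,y)$ range over $\mathbb R^2$ in \eqref{state} covers every pair of beliefs exactly once. We use both $(x,y)$ and $(z,\theta)$ as coordinates. They are related by
\[
\partial_x=\delta_Hz\,\partial_z,\qquad \partial_y=-\delta_L(1-\theta)(z\,\partial_z+\theta\,\partial_\theta).
\]
The region $\xi>\kappa$ is a half-plane that paths never leave, and $W=wB_1$ on it. Write $V=Bf(z,\theta)$, where $f$ is concave, and define
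\[
D=f_\theta=\pi_1-\pi_2,\qquad h=\gamma w-\delta_L(f-zf_z),\qquad M=B_1B_2/B,\qquad F=MD,\qquad G=Mh .
\]
Note that $M_x=-(r+g)M$ and $M_y=-(r+\gamma-\delta_L\theta)M$. By \eqref{bounds}, $f-zf_z\le f\le w$, so $h\ge0$. By concavity, $f-zf_z$ is nondecreasing in $z$. Hence $G$ is nonnegative and nonincreasing in $x$.

\emph{Step 1: an integral formula.} Along an optimal path,
\[
\dot\pi_1=(r+ag+\bar a\gamma)\pi_1-\bar k-\gamma\bar aw,\qquad \dot\pi_2=(r+ag+\bar a\beta)\pi_2-\bar k .
\]
Since $\pi_2=f-zf_z-\theta D$, subtracting gives $\dot D=a(r+g)D+\bar a[(r+\gamma-\delta_L\theta)D-h]$. Thus $\dot F=-\bar aG$. As $F\to0$, for each starting point in $\mathcal D$,
\begin{equation}\label{F}
F(x,y)=\int_y^\infty G(X(s),s)\,ds .
\end{equation}
Here $X(s)$ is the first coordinate of an optimal path when its second coordinate reaches $s$. The integrand is $0$ at levels that are never reached.

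\emph{Step 2: comparing paths.} If two optimal paths meet, we can let them coincide from then on without losing optimality. So any two can be chosen not to cross.

If $x<x'$, the path from $(x,y)$ then lies weakly to the left of the path from $(x',y)$. By \eqref{F}, $F(x,y)\ge F(x',y)$.

If $y<y'$, the path from $(x,y)$ lies weakly to the right of the curve that goes vertically to $(x,y')$ and continues optimally from there. For almost every $x$, almost all of this vertical line lies in $\mathcal D$, and \eqref{F} gives
\[
F(x,y)\le\int_y^{y'}G(x,s)\,ds+F(x,y').
\]
Hence $F_x\le0$ and $F_y+G\ge0$ in the sense of distributions.

\emph{Step 3: conclusion.} From the definitions of $P$ and $Q$,
\[
P/B=(r+g)f-\delta_Hzf_z,\qquad Q/B=(r+\gamma)f-\delta_L(1-\theta)(f-zf_z-\theta f_\theta)-\gamma w\theta .
\]
Differentiating in $\theta$ at fixed $z$, in the sense of distributions,
\[
\partial_\theta(P/B)=(r+g)D-D_x,\qquad \partial_\theta(Q/B)=(r+\gamma-\delta_L\theta)D-D_y-h .
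\]
Therefore $M\,\partial_\theta(\Phi/B)=-F_x+(F_y+G)\ge0$. The region $\{z>\kappa\theta\}$ is convex, and $\Phi/B$ is continuous on the full-measure set $\mathcal D$. Mollifying and passing to the limit gives monotonicity between any two points of $\mathcal D$ with the same $z$. Finally, $\Psi/B=1-z+\alpha\Phi/B$.
\end{proof}

\begin{claim}{C.2}\label{D2}
At almost all times, $z\neq1$ and $\Phi\ne0$. At almost all times with $\Psi=0$, we have $\dot z<0$.
\end{claim}

\begin{proof}
Almost everywhere on $\{z=1\}$, we have $a=a_0\in(0,1)$. A nondegenerate interval of values of $k$ is compatible with this $a$, and all give the same flow cost. If the set had positive measure, two optimal policies would have different $\pi_2(0)$. This contradicts $v(0)\in\mathcal D$.

Almost everywhere on $\{\Phi=0\}$, we have $\dot\Phi=0$. If $z<1$, this requires $\phi_H=0$. That fixes the value of $\xi$, which is strictly increasing there. If $z>1$, it requires $\phi_L=0$. That implies $\xi>\kappa$ and fixes the value of $\eta$, which is strictly increasing there. So the set is null.

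Almost everywhere on $\{\Psi=0\}$, then, free attention is on a single project $j$ and $\psi_j=0$. This equation reads $c_1z=c_3+(c_2-c_3)\theta$. From \eqref{psi}, $c_2>c_3$ on each piece where $\psi_j$ can vanish. So $\dot z$ has the sign of $\dot\theta\le0$ at almost all such times. They cannot both be zero, since $\dot\theta=0$ means $a=1$.
\end{proof}

\begin{claim}{C.3}\label{D3}
On an interval where $z$ is nondecreasing, the phases are $\ph{HH},\ph{HL},\ph{HH}$ while $z<1$, and $\ph{HH},\ph{LH}$ while $z>1$.
\end{claim}

\begin{proof}
By Claim~\ref{D2}, the control is pure almost everywhere. It is not $\ph{LL}$, which lowers $z$. While $z<1$, we therefore have $k=1$ and $\dot\Phi=\phi_H$, which changes sign at most once, from negative to positive. While $z>1$, we have $u=1$, and $\{\Psi>0\}$ is an initial segment by Claim~\ref{A2}(a).
\end{proof}

\begin{claim}{C.4}\label{D4}
There is $t^*\in[0,\infty]$ such that $z$ is nondecreasing before $t^*$ and nonincreasing after it.
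\end{claim}

\begin{proof}
We first show that $z$ is quasi-concave over the times at which $\xi>\kappa$. Otherwise, there are such times $t_1<t_2<t_3$ with $z(t_2)<\min\{z(t_1),z(t_3)\}$. A locally Lipschitz function maps null sets, and the set where its derivative vanishes, to null sets. So we can choose an intermediate level and times $s<t$ at that level with $\dot z(s)<0<\dot z(t)$, at which \eqref{zdot} and Claims~\ref{A1} and~\ref{D2} apply. Then
\[
a(s)<a_0(s)\le a_0(t)<a(t).
\]
However, $\Phi(t)$ and $\Psi(t)$ are nonzero by Claim~\ref{D2}. Since $\theta(t)\le\theta(s)$, Claim~\ref{D1} shows that if either is positive at $t$, it is positive at $s$. Thus $k(t)\le k(s)$ and $u(t)\le u(s)$, a contradiction.

Now take any $t>0$ at which $\dot z>0$ and $\Phi,\Psi\ne0$. Let $s<t$ be the earliest time such that $z$ is nondecreasing on $[s,t]$. By Claim~\ref{D2}, it suffices to show that $s=0$. Suppose $s>0$. Quasi-concavity and $z(s)<z(t)$ exclude $\xi(s)>\kappa$, so $\xi(s)\le\kappa$. By Claim~\ref{D3}, one of three phases begins at $s$, and its attention share exceeds $a_0(s)$.
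\begin{itemize}
\item If it is $\ph{HH}$, then $\phi_H(s)<0$ and $\psi_H(s)<0$. So $\Phi$ and $\Psi$ fall while remaining nonnegative, and both are positive at $s$.
\item If it is $\ph{LH}$, then $z(s)\ge1$ and $\phi_L(s)<0$. So $\Phi(s)>0$.
\item If it is $\ph{HL}$, then $z(s)\le1$ and $\ba\delta_L(1-\theta)<\alpha\delta_H<\alpha g$. By \eqref{low}, $\psi_L(s)<0$. So $\Psi(s)>0$.
\end{itemize}
In each case, a control that equals $1$ just after $s$ also equals $1$ just before $s$. Hence $a>a_0$ just before $s$, contrary to the choice of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}(iv), regular case with $v(0)\in\mathcal D$]
Before $t^*$, Claim~\ref{D3} gives $\ph{HH},\ph{HL},\ph{HH},\ph{LH}$. After $t^*$, phase $\ph{HH}$ cannot occur. We use the following observation.

\smallskip
$(*)$ \emph{During a pure phase that stays on one side of $\xi=\kappa$, the times at which $\psi_j\ge0$ form an interval.} Indeed, $\log(c_1\xi)-\log(c_2+c_3\eta)$ is concave in time.
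\smallskip

\emph{After $t^*$, while $z>1$.} Here $\Psi\le0$. We first show that $\Phi$ crosses downward at each of its zeros. Suppose instead that $\phi_L\ge0$ at one. Then $\xi>\kappa$ and $\beta>g$, so $\gamma>\beta>g>b$. Since $A>B$,
\[
\phi_H-\phi_L=(\gamma-b)A-(\gamma-g)B_1-(\beta-g)B_2>0 .
\]
Both $\phi_H/B_1$ and $\phi_L/B_1$ are nondecreasing from then on. So $\Phi$ is nondecreasing from $0$ to its limit $0$, contrary to Claim~\ref{D2}.

Thus $\Phi$ is first positive and then negative, and the phase is $\ph{LL}$ in the latter part. In the former part, $\dot\Psi=\psi_H$. Each interior zero of $\Psi$ is a maximum, so it has $\psi_H=0$ and hence $\xi>\kappa$. If $\Psi<0$ between two such zeros, then $\psi_H<0$ somewhere between them, contrary to $(*)$. The zeros therefore form an interval. The phases are $\ph{LH},\ph{SH},\ph{LH},\ph{LL}$.

\emph{After $t^*$, while $z<1$.} Let this stage begin at $t_1$. Here $\Phi\le0$, so $u=0$ and $\dot\Psi=\psi_L$. By Claim~\ref{A2}(b), any $\ph{LL}$ phase comes first, and $\Psi\ge0$ afterward. Suppose $\Psi$ vanishes at $s$ and $t$ and is positive between them. Then $\psi_L(s)\ge0$, $\psi_L(t)=0$, and $\psi_L<0$ somewhere in between. By $(*)$, $\xi(s)<\kappa<\xi(t)$, so there is at most one such interval. If $\Psi(t_1)\le0$, the phases are therefore $\ph{LL},\ph{SL},\ph{HL},\ph{SL},\ph{HL}$. Joining the three stages gives list (iv).

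It remains to consider $\Psi(t_1)>0$. Then $z(t_1)<1$, so $t_1=t^*$ and $z<1$ at all times. The earlier phases cannot include $\ph{HL}$ followed by $\ph{HH}$, since $\Phi$ would then be increasing and positive up to and including $t^*$. The whole policy is thus $\ph{HH},\ph{HL},\ph{SL},\ph{HL},\ph{SL},\ph{HL}$, which is a sublist of (iv).
\end{proof}

\subsection{Remaining Proofs}

\begin{proof}[Proof of Proposition~\ref{main}, general case]
Approximate the given parameters by regular ones in the same setting. In (iv), also approximate the priors by priors with $v(0)\in\mathcal D$. Take optimal policies along the sequence. Pass to a subsequence on which the list is fixed, the phase boundaries converge in $[0,\infty]$, and the controls converge weak-$*$. The limit policy is optimal. It has the required pure control on each limiting pure phase. On each limiting split phase, it has the required $u$ and satisfies $\psi_j=0$. The statement about the last phase follows from Claim~\ref{A4}.
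\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Take all four rates positive. The priors can be chosen to give any positive $\xi(0)$ and $\eta(0)$.

\emph{Settings (i) and (ii).} Take $\delta_H<0$, $\delta_L\neq0$, and $\gamma>b$. Every optimal policy ends with $\ph{HH}$. At $T$, we have $0\le\Phi=(b-\gamma)A/(r+b)+\gamma W$. Hence $\xi(T)\le\xi^\dagger:=\gamma(r+b)/(r(\gamma-b))$. If $u\equiv1$, the only phase before $T$ is $\ph{LH}$.

In (i), choose $\xi(0)>\xi^\dagger$ and $z(0)<1$. Then $u\equiv1$ would force $T=0$, which is impossible. So one switch is needed.

In (ii), take $g>\beta$, $\eta(0)>\xi^\dagger$, and $z(0)$ large. Then $u\equiv1$ would give $z(T)\geq1$ and so $\xi(T)>\eta(0)$, which is impossible. It remains to show that $\Phi(0)>0$. While $z>1$, we have $\phi_L\le-(g-\beta)B$. So if $\Phi(0)\le0$, the phase is $\ph{LL}$ until the time $t$ at which $z=1$, and $\Phi(t)\le-(g-\beta)\int_0^tB\,ds$. But $|\Phi(t)|$ is at most a constant times $B(t)\le e^{-rt}B(0)$. This is a contradiction when $z(0)$, and hence $t$, is large.

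\emph{An observation for $\delta_H>0$.} We have $P\ge(r+\min\{g,b\})V$ and $Q\le rV+\max\{\gamma,\beta\}(V-W)$. Also $W\le V\le A/(r+b)$, and $W/A\to1/(r+b)$ as $\xi\to0$. So $\Phi(0)>0$ whenever $\xi(0)$ is small.

\emph{Setting (iii).} Take $\beta>\max\{g,\gamma\}$, $\eta(0)$ large, and $\xi(0)$ small. Free attention starts on $H$. If $u\equiv1$, the policy is $\ph{HH},\ph{LH}$; for $\alpha=0$, this holds because exploitation is myopic. At the switch, $\eta=\eta(0)$ and $\xi\ge1+\eta>\kappa$, so \eqref{s3b} gives $\Phi<0$, a contradiction.

Free attention also cannot end on $L$. For $\alpha>0$, this follows from Proposition~\ref{main}. For $\alpha=0$, $\xi$ would be fixed while $\eta\to0$. Eventually $\dot\Phi=\phi_H<0$ if $\xi\le1$, and $\dot\Phi=\phi_L<0$ if $\xi>1$. In both cases $\Phi>0$, a contradiction. So two switches are needed.

\emph{Setting (iv).} Take $\gamma>g$, and first let $\alpha=1$. Then $\psi_H=\psi_L=:\psi$. As in Claim~\ref{A2}, but now for any $z$, $\Psi>0$ implies $\psi<0$, and $\Psi<0$ implies $\psi>0$. Since $\dot\Psi=\psi$, it follows that $k=1$ where $\psi<0$ and $k=0$ where $\psi>0$. The unique optimal path is thus the Gittins path. It moves to the line $\psi=0$ and follows it, with $\Psi=0$ and $\Phi=A-B$.

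On this line, $(r+\gamma)z=r+g+\gamma\kappa\theta$. So $z>1$ exactly when $\theta>\theta^*:=(\gamma-g)/(\gamma\kappa)$. At the point where $\theta=\theta^*$, we have $\phi_H=\psi+(r+g)B-(r+b)A=\delta_HA>0$.

Choose $\theta(0)$ slightly above $\theta^*$ and $\xi(0)$ small. Then $\Phi(0)>0$. On reaching the line, $\Phi/B$ is positive and arbitrarily small. Since $\dot\Phi=\phi_H$ during the approach, $\Phi$ is negative somewhat earlier. It is negative again once $\theta<\theta^*$. So $\Phi$ takes the signs $+,-,+,-$ at four fixed times.

As $\alpha\to1$, optimal policies converge weak-$*$ in $k$ to this path. Hence $\Phi(t)=-\int_t^\infty(k\phi_H+\bar k\phi_L)\,ds$ converges at each $t$. For $\alpha<1$ close to $1$, every optimal policy has the same four signs, and three switches are needed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
Suppose first that parameters are regular and $v(0)\in\mathcal D$. By the proof of Proposition~\ref{main}(iv), free attention can move from $L$ to $H$ only at the end of an $\ph{HL}$ phase along which $z$ is nondecreasing. At that time, $z\le1$ and $\phi_H\ge0$. So $(\gamma-b)z\ge\gamma\kappa\theta$, which gives $1-\theta>b/\gamma$. By \eqref{zdot},
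\[
\alpha\delta_H\ge\ba\delta_L(1-\theta)>\ba\delta_Lb/\gamma ,
\]
contrary to the hypothesis.

Other parameters that satisfy the hypothesis are limits of regular ones that do. If $\alpha>0$, lower $\alpha$ slightly before perturbing the rates. If $\alpha=0$, choose the approximating $\alpha$ small relative to the approximating $b$. The limiting argument in the proof of Proposition~\ref{main} then applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{long}]
If $k=1$ eventually, then $a\ge\alpha$, and \eqref{zdot} gives $\dot z/z\ge\alpha\delta_H-\ba\delta_L$. By Claim~\ref{A4}, this bound cannot be positive, so $\alpha\le\alpha_L$. If $k=0$ eventually, then $\theta\to0$ and $\limsup\dot z/z\le\ba\delta_H-\alpha\delta_L$, so $\alpha\le\alpha_H$. This proves the third statement. With Claim~\ref{A4}, it also shows that a pure last phase exploits the project other than $j$ and requires $\alpha\le\alpha_j$.

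In a split last phase, $\xi,\eta\to\infty$ and $c_3\eta/(c_1\xi)\to1$. By \eqref{split}, $a\to\alpha_L$ and $\bar a\to\alpha_H$. In $\ph{SL}$ we have $a=\alpha k$, and in $\ph{SH}$ we have $\bar a=\alpha\bar k$. So the share invested in the project other than $j$ tends to $\alpha_j/\alpha$, which requires $\alpha\ge\alpha_j$. This proves the first statement.

If $\gamma\le b$, then $\phi_H,\phi_L<0$ at all times, so $\Phi>0$ and $j=H$. If $\beta>g$, then $\gamma>b$. In every possible last phase $\xi,\eta\to\infty$, so eventually $\phi_H,\phi_L>0$. Hence eventually $\Phi<0$, and $j=L$.
\end{proof}

\end{document}
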